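\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hp}{\widehat{\pi}_1}
\newcommand{\n}{^{\natural}}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\DeclareMathOperator{\Gal}{Gal}

\title{Galois orbits of surfaces determined by their algebraic fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Every algebraic surface over a number field $K$ is dominated by a smooth projective surface $X$ over $K$ for which the profinite completion of the fundamental group is a complete Galois invariant. Among minimal surfaces birational to a subvariety of a product of curves of genus at least $2$, those with the same completion are exactly the $[K:\Q]$ conjugates of $X$. Two distinct conjugates have isomorphic fundamental groups only when they are complex conjugate.
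\end{abstract}

\section{Introduction}

A smooth projective variety $X$ over a number field $K$ gives a complex variety $X^\sigma$ for each embedding $\sigma:K\to\C$. Serre~\cite{Ser} discovered that the group $\pi_1X^\sigma$ can depend on $\sigma$, although its profinite completion $\hp X^\sigma$ cannot. Using Beauville surfaces, Gonz\'alez-Diez, Jones and Torres-Teigell~\cite{GJT} found Galois orbits of known and unbounded length in which no two fundamental groups are isomorphic. Later Bauer, Catanese and Grunewald~\cite{BCG} showed that $\Gal\Qb/\Q$ acts faithfully on the components of the moduli space of surfaces of general type. Gonz\'alez-Diez and Jaikin-Zapirain~\cite{GJ} showed that it acts faithfully on regular dessins and on Beauville surfaces, and Buonerba~\cite{Buo} has recently realised every number field as the field of moduli of a Hurwitz curve.

These results say that Galois orbits are large. The deeper problem, which goes back to Grothendieck's programme for dessins, is to recognise the orbits by group theory. Here it takes the form of a converse to Serre's observation: when does an isomorphism $\hp X\cong\hp Y$ force $X$ and $Y$ to be conjugate? For curves it only forces the genera to agree, and for surfaces $\hp X$ can be trivial while $\pi_1X$ is infinite~\cite{HW}. In general $\hp X$ detects the fibrations of $X$ over hyperbolic curves~\cite{HLPSV}, but not the moduli of those curves.

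We shall show that the converse holds for a suitable cover of any surface over $\Qb$. The surfaces to be compared must be restricted in some way, since blowing up $X$, or taking complete intersections in $X\times\PP^n$, does not alter $\pi_1X$. Let $\cP$ be the class of minimal smooth complex projective surfaces which are birational to a subvariety of a product of curves of genus at least $2$.

\begin{theorem}\label{thm:one}
Let $V$ be a geometrically irreducible surface over a number field $K$. There is a smooth projective surface $X$ over $K$, with a dominant rational map to $V$, whose $[K:\Q]$ conjugates $X^\sigma$ are mutually non-isomorphic members of $\cP$, and such that for all $Y\in\cP$ and all $\sigma$:
\begin{enumerate}
\item $\hp Y\cong\hp X^\sigma$ if and only if $Y$ is isomorphic to a conjugate $X^\tau$;
\item $\pi_1Y\cong\pi_1X^\sigma$ if and only if $Y$ is isomorphic to $X^\sigma$ or to its complex conjugate.
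\end{enumerate}
\end{theorem}

Thus the finite quotients of one finitely presented group single out one Galois orbit, and the groups occurring in that orbit correspond bijectively to the infinite places of $K$. No Galois action on $\hp$ is given. Theorem~\ref{thm:two} in \S8 extends (1) to all smooth projective varieties $Y$, and leads to a criterion of Bely\u\i\ type for a surface to be defined over $\Qb$.

The nearest earlier results belong to Bogomolov's programme, in which a function field of dimension at least $2$ over an algebraically closed field is recovered from its Galois group~\cite{BT,Pop,OAI}; see also~\cite{PT} for systems of line arrangements. These work with infinitely many divisors and their inertia groups. The fundamental group of a projective surface is finitely generated and contains no inertia. In its place we use cup products of classes coming from Fermat curves. They satisfy relations modelled on the identity
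\[B(a,b)\,B(a+b,c)=B(a,b+c)\,B(b,c)\]
for the beta function, which also underlies the inductive structure of Fermat varieties~\cite{SK}. The main point is that any variety whose cohomology satisfies these relations carries rational functions satisfying the corresponding algebraic equations.

Several other ingredients are borrowed. Our covers generalise those of Hirzebruch~\cite{Hir}, whose rigidity was studied by Bauer and Catanese~\cite{BC}. The encoding of equations by configurations is due to von Staudt and Mn\"ev, and was combined with abelian covers by Vakil~\cite{Vak} and by Easton and Vakil~\cite{EV}. The calculation in \S6 is in the spirit of Bol's work on the web of the five-term relation.

After some background in \S2, we encode a function field by configurations of five points in \S3, and form the associated abelian cover in \S4. In \S5 and \S6 we recover the field from the cohomology of this cover. In \S7 we use ball quotients to separate the conjugates, and in \S8 we complete the proof.

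\section{Fibrations and finite quotients}

Let $Y$ be a smooth complex projective variety. By a {\sl fibration\/} we mean a morphism $f$ with connected fibres from $Y$ onto a curve $C$ of genus at least $2$, taken up to isomorphism of $C$. Equivalently, it is a subfield $\C(C)$ of $\C(Y)$, of such a genus, which is algebraically closed in $\C(Y)$. Let $\Phi(Y)$ be the field generated over $\C$ by all these subfields. A minimal surface lies in $\cP$ precisely when $\Phi(Y)=\C(Y)$, and it is then of general type.

Write $H_f=f^*H^1(C,\C)$. Distinct fibrations $f,f'$ map $Y$ onto $C\times C'$, and this map is injective on cohomology. Hence
\begin{equation}\label{eq:indep}
H_f\cap H_{f'}=0,\qquad H_f\otimes H_{f'}\to H^2(Y,\C)\ \text{ is injective.}
\end{equation}
Let $R(Y)$ be the kernel of the cup product $\Lambda^2H^1(Y,\C)\to H^2(Y,\C)$. It is a birational invariant. The following is known (compare~\cite{HLPSV}).

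\begin{proposition}\label{prop:fib}
If $X$ and $Y$ are smooth complex projective varieties with $\hp X\cong\hp Y$, then there is a linear isomorphism $\varphi:H^1(X,\C)\to H^1(Y,\C)$ carrying $R(X)$ onto $R(Y)$. Each variety has finitely many fibrations, and there is a genus-preserving bijection $f\mapsto f'$ between them with $\varphi(H_f)=H_{f'}$.
\end{proposition}

\pf Fix a prime $l$. We have $H^1(Y,\Z_l)={\rm Hom}(\hp Y,\Z_l)$. The maps
\[H^2(\hp Y,\Z/l^n)\to H^2(\pi_1Y,\Z/l^n)\to H^2(Y,\Z/l^n)\]
are injective, the first because a splitting of a profinite extension over $\pi_1Y$ extends to $\hp Y$. So $\hp Y$ determines $H^1(Y,\Q_l)$ and the kernel of the cup product. An embedding of $\Q_l$ in $\C$ now gives $\varphi$.

By Catanese's isotropic subspace theorem~\cite{Cat}, two linearly independent classes in $H^1(Y,\C)$ with zero product lie in a common $H_f$. Conversely, every non-zero class in $H_f$ belongs to such a pair. The union of the subspaces $H_f$ is therefore an algebraic set determined by $R(Y)$. These subspaces are defined over $\Q$, so there are countably many, and by (\ref{eq:indep}) they are its irreducible components. \epf

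\section{The cells}

Let $Z$ be a smooth, projective, geometrically connected surface over a field $k$ equal to $K$ or $\C$, and let $F=k(Z)$. A non-constant $x\in F$ is {\sl primitive\/} if its geometric generic fibre is irreducible. For $k=\C$ this says that $\C(x)$ is algebraically closed in $F$.

Five distinct points $P_1,\ldots,P_5$ of $\PP^1(F)$ have cross-ratios
\[[ijkl]=\frac{(P_k-P_i)(P_l-P_j)}{(P_k-P_j)(P_l-P_i)}=[jilk]=[klij].\]
We call the set of these a {\sl cell\/} if they are all primitive and generate a field of transcendence degree $2$. A cell falls into five {\sl classes}, according to the omitted index. Each class is an orbit of the group $S_3$ generated by $x\mapsto1-x$ and $x\mapsto 1/x$. An ordering $(i,j,k,l,m)$ of the indices gives a {\sl frame}
\[(x,y,z,w)=([ijkl],[ijlm],[ijkm],[kjlm]),\qquad z=xy,\quad w=\frac{y(1-x)}{1-xy},\]
whose entries lie in four different classes. In this ordering the points are projectively equivalent to $(0,\infty,xy,y,1)$. It follows that any two functions from different classes are algebraically independent and generate the same field as the whole cell.

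Put $x'=x/(x-1)$. The orderings $(k,j,i,l,m)$ and $(j,i,m,l,k)$ give the frames
\begin{equation}\label{eq:frames}
(x',w,z',y)\qquad\text{and}\qquad\Bigl(y,x,z,\frac{x(1-y)}{1-xy}\Bigr),
\end{equation}
where the last function lies in the fifth class.

Let $\Sigma$ be a finite union of cells. A {\sl realisation\/} of $\Sigma$ in a field $E$ of characteristic $0$ is a map $x\mapsto x\n$ from $\Sigma$ to $E\setminus\{0,1\}$ such that
\begin{equation}\label{eq:real}
(1-x)\n=1-x\n,\qquad (1/x)\n=1/x\n,\qquad z\n=x\n y\n
\end{equation}
for every frame of each of its cells. From (\ref{eq:frames}) we obtain:
\begin{description}
\item[$(*)$] if a realisation agrees with a field homomorphism on two of the entries $x,y,z$ of a frame, then they agree on the whole cell.
\end{description}

\begin{proposition}\label{prop:encode}
For $k=K$ there is a finite union of cells $\Sigma$, generating the field $F$, with elements $s,t$ in different classes of one cell, such that every realisation in which $s\n,t\n$ are algebraically independent over $\Q$ is the restriction of a field homomorphism $F\to E$.
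\end{proposition}

To choose $s$ and $t$, embed $Z$ with degree $d\ge3$ and take a general linear projection $Z\to\PP^2$ over $K$. Its branch curve is geometrically irreducible, and the local monodromy at a general point of that curve is a transposition~\cite{CF}. So the geometric monodromy group is $S_d$, and by the Riemann--Hurwitz formula the branch curve has degree at least $2d-2\geq4$. Let $s,t$ be affine coordinates on $\PP^2$, and put $\Lambda=\Z+\Z s+\Z t$.

\begin{lemma}\label{lem:lines}
If $\ell_1,\ell_2,\ell_3\in\Lambda$ are linearly independent, then the five points $(0,\infty,\ell_1,\ell_2,\ell_3)$ define a cell.
\end{lemma}

\pf We may extend scalars to $\C$. Each cross-ratio $x$ defines a pencil of lines or conics. It is primitive in $\C(s,t)$, being one of a pair of generators. Suppose that the algebraic closure of $\C(x)$ in $F$ is larger than $\C(x)$. Since there are no fields strictly between $\C(s,t)$ and $F$, it generates $F$ over $\C(s,t)$. The branch curve then lies in finitely many members of the pencil, which is impossible. \epf

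Call a finite union of cells {\sl anchored\/} if it lies in $\Q(s,t)$, contains the cell of $(0,\infty,s,t,1)$, and has $f(s,t)\n=f(s\n,t\n)$ for all its members, in every realisation with $s\n,t\n$ algebraically independent. That cell itself is anchored by $(*)$, and so is any finite union of anchored sets.

\begin{lemma}\label{lem:anchor}
Every non-constant $\ell\in\Lambda$ lies in an anchored set.
\end{lemma}

\pf Suppose that $\ell$ and $m$ do, and that $1,\ell,m$ are linearly independent. The cells of $(0,\infty,m,\ell,1)$ and $(0,\infty,\ell-m,\ell,1)$ have frames beginning with
\[(m/\ell,\ \ell,\ m)\qquad\text{and}\qquad(1-m/\ell,\ \ell,\ \ell-m).\]
By $(*)$ we can adjoin these cells in turn, so $\ell-m$ lies in an anchored set. Hence so do $-m=(\ell-m)-\ell$ and $\ell+m$, and, using $x\mapsto 1-x$, so do $m\pm1$. These operations produce all non-constant elements of $\Lambda$ from $s$ and $t$. \epf

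We say that a property holds for {\sl general\/} $\ell=c_0+c_1s+c_2t\in\Lambda$ if it holds whenever $(c_0,c_1,c_2)$ avoids the zeros of some non-zero polynomial. Finitely many such properties can be satisfied at once.

\begin{lemma}\label{lem:bertini}
If $M\in PGL_2(F)$ then $M(\ell)$ is primitive for general $\ell$. If $a\in F^*$ and $y$ is primitive, then for general $\ell$ there is a cell with a frame beginning $(a\ell,y,ay\ell)$.
\end{lemma}

\pf Let $\Omega$ be an algebraic closure of $K(\lambda)$, with $\lambda$ an indeterminate, and put $g=M^{-1}(\lambda)$. On a suitable open subset $U$ of $Z_\Omega$, independent of $\ell$, the geometric generic fibre of $M(\ell)$ is given by $c_0+c_1s+c_2t-g=0$. This is the inverse image of a plane under $(s,t,g):U\to\mathbb{A}^3$. That map has $2$-dimensional image, so the inverse image of a general plane is irreducible by Bertini's theorem~\cite[Th.~6.3]{Jou}.

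For the second statement, four of the five classes consist of functions of the form $M(\ell)$, and the fifth is that of $y$. The condition $d(a\ell)\wedge dy=0$ is linear in $\ell$. It does not hold identically, since $a,as,at$ cannot all be algebraic over $K(y)$. \epf

\noindent{\sl Proof of Proposition~\ref{prop:encode}.} Write $F=\Q(s,t,r)$, and let $P(s,t,r)=0$ be the minimal equation of $r$ over $\Q(s,t)$, scaled so that $P$ is a polynomial with integer coefficients. Fix a computation of $P(s,t,r)$ from $0,\pm1,s,t,r$ by additions and multiplications, and let $B\subset F$ be the finite set of values which occur. Let $A$ consist of the elements $b$ and $-c/b$ other than $1$, for non-zero $b,c\in B$.

By Lemma~\ref{lem:bertini} there is an $m\in\Lambda$ such that
\[m,\qquad am,\qquad w_a=\frac{1-am}{1-m}\qquad(a\in A)\]
are all primitive. Let $\cY$ be the union of the $S_3$-orbits of these functions and of $s,t$, and let $\Gamma\le F^*$ be the group it generates. As an abelian group, $\Gamma$ is defined by finitely many relations $y_1\cdots y_n=1$ with $y_j\in\cY$; among them we include $yy^{-1}=1$ for all $y\in\cY$. Choose $\ell\in\Lambda$ such that, for each relation and each $j$, there is a cell with a frame beginning
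\[(y_1\cdots y_{j-1}\ell,\ y_j,\ y_1\cdots y_j\ell).\]
Let $\Sigma$ be the union of these cells and an anchored set containing $m$ and $\ell$. It generates $F$, since $r=rm/m\in\Gamma$.

Consider a realisation with $s\n,t\n$ algebraically independent. The frames just chosen give $y_1\n\cdots y_n\n\,\ell\n=\ell\n$ for each relation. Hence $y\mapsto y\n$ extends to a homomorphism $\psi:\Gamma\to E^*$. Apply $\psi$ to the definition of $w_a$ and to the identities
\[-1=\frac{m(1-1/m)}{1-m},\qquad a=\frac{am}{m},\qquad 1-a=(1-w_a)(1-1/m).\]
Using (\ref{eq:real}) we find that $\psi(-1)=-1$, and that $\psi(1-a)=1-\psi(a)$ for $a\in A$. If we put $\psi(0)=0$, it follows that $\psi(b+c)=\psi(b)+\psi(c)$ for $b,c\in B$.

Thus $\psi$ respects each step of the computation, and $P(s\n,t\n,\psi(r))=0$. So there is a field homomorphism $\iota:F\to E$ agreeing with $\psi$ on $B$, and hence on $A$. It agrees with the realisation on the anchored set, in particular on $m$ and $\ell$. It therefore does so on $\cY$, then on the functions $y_1\cdots y_j\ell$, and finally on all of $\Sigma$ by $(*)$. \epf

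\section{The abelian covers}

In \S\S4--6 we take $k=\C$, and $\Sigma$ is any finite union of cells in $F=\C(Z)$. Let $p$ be a prime which divides none of the degrees $[F:\C(x,y)]$ of $F$ over the fields generated by these cells. We also assume that $p\ge p_0$, where $p_0\ge 11$ is an absolute constant arising in Lemma~\ref{lem:order}. Put
\[L=F(x^{1/p}:x\in\Sigma),\qquad G=\Gal L/F,\]
and let $X$ be a smooth projective model of $L$. Then $G$ is an elementary abelian $p$-group, which acts on $H^1(X,\C)$ and preserves $R(X)$. By Kummer theory its character group $\widehat G$, written additively, is the subgroup of $F^*/F^{*p}$ generated by the classes $[x]$ for $x\in\Sigma$.

For $x\in\Sigma$ let $L_x$ be the algebraic closure of $\C(x)$ in $L$. It contains the function field $\C(x^{1/p},(1-x)^{1/p})$ of the Fermat curve, so it defines a fibration of $X$; let $H_x\subset H^1(X,\C)$ be the associated subspace. Since $x$ is primitive, $G$ acts on $L_x$ with fixed field $\C(x)$. The characters of $\Gal L_x/\C(x)$ form a subgroup $\widehat G_x$ of $\widehat G$, whose elements are represented by rational functions of $x$. If $x,y$ are in different classes of a cell, then
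\begin{equation}\label{eq:chars}
\widehat G_x\cap\widehat G_y=0.
\end{equation}
Indeed, if $f(x)/g(y)$ is a $p$-th power in $F$, then by our choice of $p$ it is a $p$-th power in $\C(x,y)$, and so $f(x)$ is a $p$-th power.

Let $a,b\in\F_p$ with $a,b,a+b\ne0$. The eigenspace of the character $a[x]+b[1-x]$ in $H_x$ is the first cohomology of a rank $1$ local system on $\PP^1\setminus\{0,1,\infty\}$ with non-trivial monodromy at each puncture. It is therefore a line, and it comes from the Fermat curve. Let $e_x(a,b)$ span it. Writing $\doteq$ for equality up to a non-zero constant factor, we have
\begin{equation}\label{eq:sym}
e_{1-x}(a,b)\doteq e_x(b,a),\qquad e_{1/x}(a,b)\doteq e_x(-a-b,b).
\end{equation}
By Poincar\'e duality on the curve, $e_x(a,b)\cup e_x(-a,-b)\ne0$.

\begin{lemma}\label{lem:beta}
Let $(x,y,z,w)$ be a frame, and suppose that none of $a$, $b$, $c$, $a+b$, $b+c$, $a+b+c\in\F_p$ is zero. Then in $H^2(X,\C)$ we have
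\begin{equation}\label{eq:beta}
e_x(a,b)\cup e_y(a+b,c)\doteq e_z(a,b+c)\cup e_w(b,c)\ne0.
\end{equation}
\end{lemma}

\pf Both sides are non-zero by (\ref{eq:indep}). Put $\xi_1=xy$, $\xi_2=y(1-x)$ and $\xi_3=1-y$, and regard these as homogeneous coordinates on a plane, with $\xi_0=\xi_1+\xi_2+\xi_3$ defining the line at infinity. Then
\[x=\frac{\xi_1}{\xi_1+\xi_2},\qquad y=\frac{\xi_1+\xi_2}{\xi_0},\qquad z=\frac{\xi_1}{\xi_0},\qquad w=\frac{\xi_2}{\xi_2+\xi_3}.\]
Let $T$ be the blow-up of the plane at the base points of these four pencils. Let $S$ be the normalisation of $T$ in the field generated by the $p$-th roots of the members of the cell. The four maps from $S$ to the Fermat curve are morphisms, and after blowing up $X$ we have a morphism $X\to S$. Both sides of (\ref{eq:beta}) come from the eigenspace of $\chi=a[\xi_1]+b[\xi_2]+c[\xi_3]$ in $H^2(S,\C)$, so it suffices to show that this is a line.

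The character $\chi$ defines a rank $1$ local system $\mathcal L$ on the complement $U$ of the four lines $\xi_i=0$. The boundary $T\setminus U$ has normal crossings. The exponents of $\chi$ are $a,b,c,-(a+b+c)$ on the four lines, and $\pm(a+b),\pm(b+c)$ on the four exceptional curves. All are non-zero, so $H^i(S,\C)_\chi=H^i_c(U,\mathcal L)=H^i(U,\mathcal L)$. As $U$ is a smooth affine surface, these groups vanish for $i\ne2$. For $i=2$ the dimension is the Euler number of $U$, which is $1$. \epf

\section{The Hodge types}

Now let $Y$ be a smooth complex projective variety with $\hp Y\cong\hp X$, and take $\varphi$ as in Proposition~\ref{prop:fib}. There is no reason in advance for $\varphi$ to respect Hodge decompositions, or for $G$ to act on $Y$.

\begin{lemma}\label{lem:pure}
Each class $\varphi(e_x(a,b))$ has type $(1,0)$ or $(0,1)$ on $Y$.
\end{lemma}

\pf Let $D$ be the endomorphism of $H^1(X,\C)$ which corresponds under $\varphi$ to multiplication by $1$ on $H^{1,0}(Y)$ and by $-1$ on $H^{0,1}(Y)$. It preserves each $H_x$, by Proposition~\ref{prop:fib}. Acting as a derivation on $\Lambda^2H^1(X,\C)$, it preserves $R(X)$. The endomorphisms with these two properties form a vector space stable under conjugation by $G$. We can therefore write $D=\sum_{\delta\in\widehat G}D_\delta$, where $D_\delta$ has both properties and sends the eigenspace of each character $\chi$ into that of $\chi+\delta$. Note that $D_\delta$ vanishes on $H_x$ unless $\delta\in\widehat G_x$.

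Let $0\neq\delta\in\widehat G_x$, and choose a frame $(x,y,z,w)$ and an element $c$ as in Lemma~\ref{lem:beta}. By (\ref{eq:chars}), $D_\delta$ vanishes on $H_y$, $H_z$ and $H_w$. Applying it to the element of $R(X)$ given by (\ref{eq:beta}), we obtain
\[D_\delta e_x(a,b)\cup e_y(a+b,c)=0.\]
So $D_\delta e_x(a,b)=0$ by (\ref{eq:indep}). Hence $De_x(a,b)=D_0e_x(a,b)$, and this is a multiple of $e_x(a,b)$. \epf

Let $\varepsilon_x(a,b)=\pm1$ be the eigenvalue of $D$ on $e_x(a,b)$. Two classes of the same type from one curve have zero product, so $\varepsilon_x(-a,-b)=-\varepsilon_x(a,b)$. Comparing types in (\ref{eq:beta}) gives
\begin{equation}\label{eq:cocycle}
\varepsilon_x(a,b)+\varepsilon_y(a+b,c)=\varepsilon_z(a,b+c)+\varepsilon_w(b,c).
\end{equation}

\begin{lemma}\label{lem:order}
For each $x\in\Sigma$ there is a unique $\lambda\in\F_p^*$ such that $\varepsilon_x(\lambda a,\lambda b)=1$ for all integers $a,b\ge1$ with $a+b<p$. It is the same for all members of a cell.
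\end{lemma}

\pf Fix a cell. In what follows the implied constants are absolute. For $a\ne0$ put $\mu_x(a)=p^{-1}\sum_{b\neq 0,-a}\varepsilon_x(a,b)$. This is an odd function of $a$, bounded by $1$. Averaging (\ref{eq:cocycle}) over $c$ gives
\begin{equation}\label{eq:average}
\varepsilon_x(a,b)=\mu_z(a)+\mu_w(b)-\mu_y(a+b)+O(1/p).
\end{equation}
Since $\mu_w$ and $\mu_y$ are odd, averaging again over $b$ gives $\mu_x=\mu_z+O(1/p)$.

Thus $\mu_{[ijkl]}$ changes by $O(1/p)$ when the last index is replaced by the unused one. By the symmetries of the cross-ratio, the same holds for any index. These replacements generate $S_5$, so all the functions $\mu_x$ of the cell agree up to $O(1/p)$. By (\ref{eq:average}) so do all the functions $\varepsilon_x$. As their values are $\pm1$, they equal a single function $\varepsilon$ once $p\ge p_0$.

For distinct $t_0,t_1,t_2\in\F_p$ put $o(t_0,t_1,t_2)=\varepsilon(t_1-t_0,t_2-t_1)$. By (\ref{eq:sym}), $\varepsilon(a,b)$ is symmetric in $a,b,-a-b$. It is also odd, so $o$ is alternating. Equation (\ref{eq:cocycle}) says that for any four distinct points
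\[o(t_0,t_1,t_2)+o(t_0,t_2,t_3)=o(t_0,t_1,t_3)+o(t_1,t_2,t_3).\]
If both terms on the left are $1$, so are both terms on the right. Taking $t_0=0$, we see that the relation $o(0,t,t')=1$ totally orders $\F_p^*$, and that $o$ is the orientation of the resulting cyclic order on $\F_p$. This order is invariant under translation. If $\lambda$ is the successor of $0$, it must therefore be $0,\lambda,2\lambda,\ldots$, which is the required property. Conversely, that property forces $\lambda$ to be the successor of $0$. \epf

\section{The reconstruction}

Put $E=\C(Y)$, and let $E_x\subset E$ be the function field of the base of the fibration corresponding to $\varphi(H_x)$. If $x,y$ lie in different classes of a cell, then $E_x\cap E_y=\C$, and non-zero differentials of $E_x$ and $E_y$ have non-zero wedge product.

With $\lambda$ as in Lemma~\ref{lem:order}, let $\eta_x(a,b)$ be the holomorphic $1$-form representing $\varphi(e_x(\lambda a,\lambda b))$, for integers $a,b\ge1$ with $a+b<p$. For each $x$ these are linearly independent differentials of $E_x$. Cohomologous holomorphic $2$-forms are equal, so (\ref{eq:beta}) becomes an identity of forms
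\begin{equation}\label{eq:forms}
\eta_x(a,b)\wedge\eta_y(a+b,c)\doteq\eta_z(a,b+c)\wedge\eta_w(b,c),
\end{equation}
valid for $a,b,c\ge1$ with $a+b+c<p$.

\begin{lemma}\label{lem:monomial}
For each $x\in\Sigma$ there are $u_x,v_x\in E_x^*$ and a differential $\theta_x$ of $E_x$, unique up to constant factors, such that
\[\eta_x(a,b)\doteq u_x^a\,v_x^b\,\theta_x\qquad\text{whenever }\ a,\ b,\ p-a-b\ge2.\]
None of $u_x$, $v_x$, $u_x/v_x$ is constant.
\end{lemma}

\pf Multiply the identities (\ref{eq:forms}) for $(a,b,c)$ and $(a+1,b-1,c+1)$, and divide by those for $(a+1,b-1,c)$ and $(a,b,c+1)$. The left-hand sides cancel. On the right we get the product of an element of $E_z$ and an element of $E_w$, so each of these is constant. With $n=b+c$, the first gives
\[\eta_z(a,n)\,\eta_z(a+1,n)\doteq\eta_z(a+1,n-1)\,\eta_z(a,n+1)\]
for $a\ge1$, $n\ge3$ and $a+n+1<p$.

Divide the triangle $a,b,p-a-b\ge2$ into unit triangles by lines parallel to its sides. We have just obtained the parallelogram law for any two unit triangles sharing a horizontal edge. Every member of a cell occurs as $z$ in some frame, so by (\ref{eq:sym}) the law also holds for edges in the other two directions. The values on one unit triangle therefore determine all the others, by the stated formula. The last assertion follows from linear independence. \epf

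From (\ref{eq:sym}) we have
\begin{equation}\label{eq:usym}
\begin{aligned}
u_{1-x}&\doteq v_x,& v_{1-x}&\doteq u_x,&\theta_{1-x}&\doteq\theta_x,\\
u_{1/x}&\doteq 1/u_x,\quad& v_{1/x}&\doteq v_x/u_x,\quad&\theta_{1/x}&\doteq u_x^p\,\theta_x.
\end{aligned}
\end{equation}
Substituting Lemma~\ref{lem:monomial} in (\ref{eq:forms}), and varying $a,b,c$ in turn, gives
\begin{equation}\label{eq:urel}
u_xu_y\doteq u_z,\quad v_xu_y\doteq v_zu_w,\quad v_y\doteq v_zv_w,\quad\theta_x\wedge\theta_y\doteq\theta_z\wedge\theta_w.
\end{equation}
Logarithmic differentiation removes the unknown constants. Put
\[\alpha_x=\frac{du_x}{u_x},\qquad\beta_x=\frac{dv_x}{v_x}=Q_x\alpha_x,\qquad x\n=\frac{Q_x}{Q_x-1}.\]
Here $Q_x\in E_x\setminus\{0,1\}$ by Lemma~\ref{lem:monomial}. These definitions do not depend on a choice of cell containing $x$.

\begin{proposition}\label{prop:recon}
The map $x\mapsto x\n$ is a realisation of $\Sigma$ in $E$, and $x\n\doteq u_x^p$. In particular, each $x\n$ is a non-constant $p$-th power in $E_x$.
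\end{proposition}

\pf By (\ref{eq:usym}) we have $Q_{1-x}=1/Q_x$ and $Q_{1/x}=1-Q_x$. These give the first two rules in (\ref{eq:real}). By (\ref{eq:urel}) we have $\alpha_z=\alpha_x+\alpha_y$ and
\[\alpha_w=(Q_x-Q_z)\alpha_x+(1-Q_z)\alpha_y,\qquad\beta_w=-Q_z\alpha_x+(Q_y-Q_z)\alpha_y.\]
Since $\alpha_w\wedge\beta_w=0$ and $\alpha_x\wedge\alpha_y\ne0$, it follows that
\begin{equation}\label{eq:Q}
Q_xQ_y=Q_z(Q_x+Q_y-1).
\end{equation}
Equivalently $1-1/Q_z=(1-1/Q_x)(1-1/Q_y)$, that is, $z\n=x\n y\n$.

Now put $\kappa_x=\alpha_x-\beta_x$. Using (\ref{eq:Q}) we find
\[\kappa_z\wedge\kappa_w=(1-Q_z)(1-Q_x-Q_y)\,\alpha_x\wedge\alpha_y=\kappa_x\wedge\kappa_y.\]
So the functions $g_x=\theta_x/\kappa_x\in E_x^*$ satisfy $g_xg_y\doteq g_zg_w$. The frame $(x',w,z',y)$ of (\ref{eq:frames}) similarly gives $g_{x'}g_w\doteq g_{z'}g_y$. Multiplying these, we get $g_xg_{x'}\doteq g_zg_{z'}$, which lies in $E_x\cap E_z=\C$. Thus $g_{x'}\doteq1/g_x$ for every $x$, while $g_{1-x}\doteq g_x$ by (\ref{eq:usym}).

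The substitution $x\mapsto(1-x)'$ therefore inverts $g_x$, up to a constant. It has order $3$, so $g_x\doteq 1/g_x$ and $g_x$ is constant. Hence $\theta_x\doteq\kappa_x$ for all $x$, and (\ref{eq:usym}) gives
\[u_x^p\doteq\frac{\kappa_{1/x}}{\kappa_x}=\frac{-\beta_x}{\alpha_x-\beta_x}=x\n.\]
This completes the proof. \epf

\section{The ball quotients}

To tell the conjugates apart we shall count maps to ball quotients. Regard $K$ as a subfield of $\Qb\subset\C$, and let $C$ be the Fermat quintic.

\begin{lemma}\label{lem:curve}
There are connected unramified covers $D\to C$, of arbitrarily large genus, such that every $\rho\in\Gal\Qb/\Q$ with $D^\rho\cong D$ is trivial on $K$.
\end{lemma}

\pf Let $\Delta$ be the triangle group of type $(2,3,10)$, so that $C$ is uniformised by a normal subgroup $M_C$ of index $150$. The Galois group acts by outer automorphisms on $\widehat\Delta$, and hence on the normal subgroups of finite index in $\Delta$. By~\cite{GJ} (see also~\cite[Theorem~2]{Kuc}) the latter action is faithful for every hyperbolic triangle group.

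By compactness, there are such subgroups $N_1,\ldots,N_n$ whose common stabiliser is trivial on $K$. We may take them to be torsion-free, since there are only four normal subgroups with torsion, of indices $1,2,6,60$, and these are Galois invariant. Let $M_0$ be a Galois invariant normal subgroup of finite index, as large as we wish, contained in $M_C$ and in every $N_i$. Choose distinct odd primes $q_i$ not dividing $|\Delta:M_0|$, and let $M$ be the kernel of the natural epimorphism
\[M_0\to\prod_iH_1(N_i,\F_{q_i}).\]
A finite group of automorphisms of a curve of genus at least $2$ acts faithfully on its homology modulo an odd prime. So $N_i$ is the kernel of the action of $\Delta$ on the Sylow $q_i$-subgroup of $M_0/M$. Any $\rho$ fixing $M$ therefore fixes each $N_i$, and is trivial on $K$.

Let $D$ be the curve uniformised by $M$. As $\Delta$ is a maximal Fuchsian group~\cite{Sin}, distinct torsion-free normal subgroups uniformise non-isomorphic curves, exactly as in~\cite[\S4]{GJT}. So $D^\rho\cong D$ implies that $\rho$ fixes $M$. \epf

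Hirzebruch's abelian cover $S$ of exponent $5$, branched over the ten lines of the quintic del Pezzo surface, is a smooth compact ball quotient~\cite{Hir}. It is defined over $\Q$ and has a fibration over $C$, with fibres of genus $g_0$ say. Replace $V$ by a smooth projective model, and choose $D$ with genus $g$ exceeding both $g_0$ and the irregularity of $V$.

The surface $T=S\times_CD$ and all its conjugates are unramified covers of $S$, so they are ball quotients. Choose a model of $T$ over a finite extension $K'$ of $K$, and let $W$ be its Weil restriction to $K$. Thus $W^\sigma$ is the product of the surfaces $T^\rho$ over the embeddings $\rho$ of $K'$ extending $\sigma$. From now on, $Z$ is a smooth surface over $K$ which is a complete intersection of general very ample divisors in $V\times W$. It maps onto $V$.

\begin{lemma}\label{lem:dom}
For $\rho\in\Gal\Qb/\Q$, the surface $Z^\sigma$ dominates $T^\rho$ if and only if $\rho|_K=\sigma$.
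\end{lemma}

\pf If $\rho|_K=\sigma$ then $T^\rho$ is a factor of $W^\sigma$, and $Z^\sigma$ maps onto it. Conversely, suppose that $Z^\sigma$ dominates $T^\rho$, and hence $D^\rho$. The holomorphic $1$-forms on $D^\rho$ give a $g$-dimensional space of forms on $Z^\sigma$ with zero wedge products. By the Lefschetz theorem they extend to $V^\sigma\times W^\sigma$, still with zero wedge products. By the Castelnuovo--de Franchis theorem they come from a fibration of this product over a curve $D'$ of genus at least $g$.

Such a fibration factors through one of the factors. By the choice of $g$, this factor is some $T^{\rho'}$ with $\rho'|_K=\sigma$, and the map contracts the fibres of $T^{\rho'}\to D^{\rho'}$. So $D'=D^{\rho'}$. Now $D^\rho$ and $D^{\rho'}$ give the same space of forms on $Z^\sigma$. They cover $C$, so they are not hyperelliptic, and their function fields are generated by the ratios of these forms. Hence $D^\rho\cong D^{\rho'}$, and $\rho|_K=\sigma$ by Lemma~\ref{lem:curve}. \epf

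For a smooth projective surface $Y$, let $d(Y,T)$ be the number of dominant rational maps from $Y$ to $T$. It is finite, since $T$ is of general type~\cite{KO}. These maps are morphisms, since $T$ contains no rational curves.

\begin{lemma}\label{lem:siu}
For any smooth compact ball quotient surface $T$, the number $d(Y,T)+d(Y,\overline T)$ depends only on $T$ and the group $\pi_1Y$.
\end{lemma}

\pf Each conjugacy class of homomorphisms $\pi_1Y\to\pi_1T$ is represented by a harmonic map (Eells and Sampson), which is unique if its rank exceeds $1$ somewhere (Hartman). By Siu~\cite{Siu} and Carlson and Toledo~\cite[\S7]{CT}, such a map is either surjective and holomorphic or antiholomorphic, or else it factors through a circle or a compact Riemann surface. In the first case it is non-zero on $H^4$, so the homomorphism does not factor through the fundamental group of a circle or a compact Riemann surface. Since holomorphic and antiholomorphic maps are harmonic, $d(Y,T)+d(Y,\overline T)$ is the number of conjugacy classes of homomorphisms with no such factorisation. \epf

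\section{The Galois orbits}

Apply Proposition~\ref{prop:encode} to the surface $Z$ of \S7, obtaining $\Sigma\subset K(Z)$. Choose a prime $p$ which satisfies the conditions of \S4 and exceeds each of the finitely many numbers $d(Z^\sigma,T^\rho)+d(Z^\sigma,\overline{T^\rho})$. Let $x_1,\ldots,x_n\in\Sigma$ form a basis for the span of $\Sigma$ in $\Qb(Z)^*/\Qb(Z)^{*p}$. The field
\[K(Z)(x_1^{1/p},\ldots,x_n^{1/p})\]
is regular over $K$. Under each embedding $\sigma$ it gives the field $L$ of \S4 for $Z^\sigma$ and $\Sigma$. Since $\Sigma$ generates $K(Z)$, the field $L$ is generated by function fields of Fermat curves, and so is of general type. The minimal model $X$ is unique, hence defined over $K$, and each $X^\sigma$ lies in $\cP$. It dominates $Z$, and therefore $V$.

\begin{theorem}\label{thm:two}
The surface $X$ has the following properties.
\begin{enumerate}
\item Its conjugates $X^\sigma$ are mutually non-isomorphic.
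\item We have $\pi_1X^\sigma\cong\pi_1X^\tau$ if and only if $\tau=\sigma$ or $\overline\sigma$.
\item If $Y$ is a smooth complex projective variety, of any dimension, such that $\hp Y\cong\hp X^\sigma$, then $\Phi(Y)\cong\C(X^\tau)$ over $\C$ for exactly one $\tau$. In particular, $Y$ dominates $X^\tau$ and $V^\tau$.
\end{enumerate}
\end{theorem}

\pf The $p$-group $G$ acts on the finite set of dominant rational maps from $X^\tau$ to $T^\rho$. Its fixed points are the maps which factor through $Z^\tau$. Hence
\[d(X^\tau,T^\rho)\equiv d(Z^\tau,T^\rho)\pmod p\]
for all $\tau$ and $\rho$. Take $\rho$ extending $\sigma$. By Lemma~\ref{lem:dom} and the choice of $p$, the number $d(X^\tau,T^\rho)$ is prime to $p$ exactly when $\tau=\sigma$. This proves (1).

Likewise $d(X^\tau,T^\rho)+d(X^\tau,\overline{T^\rho})$ is prime to $p$ exactly when $\tau=\sigma$ or $\overline\sigma$. Since complex conjugate surfaces are homeomorphic, (2) follows from Lemma~\ref{lem:siu}.

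For (3), Proposition~\ref{prop:recon} applied to $X^\sigma$ gives a realisation of $\Sigma$ in $\C(Y)$. The functions $s\n$ and $t\n$ are non-constant and come from different fibrations, so they are algebraically independent over $\C$. By Proposition~\ref{prop:encode}, the realisation comes from a homomorphism $K(Z)\to\C(Y)$. This restricts to an embedding $\tau:K\to\C$. Because $s\n,t\n$ are independent over $\C$, it extends to a $\C$-linear embedding of $\C(Z^\tau)$. Every $x\n$ is a $p$-th power in $\C(Y)$, so it extends further to $\C(X^\tau)$.

By Stein factorisation, each fibration of $X^\tau$ now gives a fibration of $Y$ over a curve of at least the same genus, and distinct fibrations remain distinct. Since $\hp X^\tau\cong\hp Y$, Proposition~\ref{prop:fib} shows that the two varieties have equally many fibrations, with the same sum of base genera. So every fibration of $Y$ arises in this way, with unchanged genus, and hence with unchanged base. Thus $\Phi(Y)=\Phi(X^\tau)=\C(X^\tau)$. Finally, $\tau$ is unique by (1), since birational minimal surfaces of general type are isomorphic. \epf

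If $Y\in\cP$ then $\Phi(Y)=\C(Y)$, so (3) gives $Y\cong X^\tau$. Together with (1) and (2), this proves Theorem~\ref{thm:one}.

Call a surface in $\cP$ {\sl finitely determined\/} if only finitely many members of $\cP$, up to isomorphism, share its algebraic fundamental group.

\begin{corollary}
A minimal complex surface of general type is defined over $\Qb$ if and only if it is dominated by a finitely determined surface.
\end{corollary}

\pf One implication is Theorem~\ref{thm:one}. A finitely determined surface has finitely many conjugates under ${\rm Aut}\,\C$, and each dominates only finitely many minimal surfaces of general type~\cite{Tsa}. Any such surface therefore has finitely many conjugates, so it is defined over $\Qb$ by the criterion of~\cite{Gon}. \epf

The surface $X$ depends on $V$ and $K$, and it is very large. In particular, we do not obtain a single group from which the whole of $\Gal\Qb/\Q$ can be read off. It would be interesting to know whether the unramified covers of one fixed surface can contain Galois orbits over all number fields, each determined by its algebraic fundamental group. One can also ask whether the groups $\pi_1X^\sigma$ are residually finite and, if so, whether they are the only residually finite projective groups with their profinite completion.

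\end{document}
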